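\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Crs}{\mathsf{Crs}}
\newcommand{\CRS}{\mathsf{CRS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\wt}{\widetilde}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Tensor products of covering morphisms of crossed complexes\\
are coverings: a proof by free group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brown and Street that the
tensor product of two covering morphisms, of crossed complexes or of
cubical $\omega$-groupoids with connections, is a covering morphism.
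Over a connected base, the nonempty coverings are exactly the
morphisms $P/H\to P/G$, where a group $G$ acts freely on $P$ and $H$
is a subgroup. Tensoring with a fixed crossed complex preserves both
quotients and free actions, and the theorem follows. We also recover
the subgroup belonging to the resulting covering, and the application
to free crossed resolutions.
\end{abstract}

\section*{Introduction}

In the work of Brown and Higgins, set out in \cite{BHS}, crossed
complexes serve as algebraic models of cell complexes which retain
the nonabelian information in dimensions $1$ and $2$. Covering spaces
are modelled by covering morphisms, which Brown and Razak Salleh used
in \cite{BRS} to compute identities among relations. Products of cell
complexes are modelled by the tensor product of \cite{BH87}.

A product of covering maps of spaces is a covering map, and Brown and
Street proved the algebraic counterpart in \cite[Theorem 6.1]{BS}. From
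it they deduced that a tensor product of free crossed resolutions is a
free crossed resolution, which Tonks \cite[Theorem 3.1.5]{Tonks} had
obtained from an Eilenberg--Zilber theorem.

The proof in \cite{BS} is the only earlier one known to us. It passes
to cubical $\omega$-groupoids, uses their description by thin elements
to show that the cubes form a dense subcategory, and so writes the
tensor product as a coend. A candidate covering is then constructed
from a subgroup of the fundamental group. It is identified with the
tensor product by means of a lifting criterion and Howie's theorem
\cite{Howie} that pullback along a fibration preserves colimits.

Our proof needs none of these steps. It rests on the formula
\[
   (P/G)\otimes B\;\cong\;(P\otimes B)/G
\]
for a group $G$ acting on a crossed complex $P$, which holds because
$-\otimes B$ is a left adjoint. The complete argument consists of
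Propositions \ref{prop:orbit} and \ref{prop:frames}, both proved from
the definitions, and the two paragraphs proving Theorem
\ref{thm:main}. The one result it quotes is that the tensor product
is a symmetric monoidal closed structure whose unit is the terminal
object; this structure is also the starting point of \cite{BS}. The
rest of the paper recovers the accompanying results of \cite{BS} on
cubical coverings, subgroups and resolutions.

The two propositions adapt familiar ideas. Quotients of groupoids,
crossed complexes and $\omega$-groupoids by group actions were studied
by Higgins and Taylor \cite{HT,Taylor}. That a free action on a
groupoid gives a covering is standard, see \cite[Chapter 11]{Brown} or
\cite[Lemma 3.8]{Luo}, and we claim no novelty for Proposition
\ref{prop:orbit}. Proposition \ref{prop:frames} imitates the
construction of the principal bundle associated with a covering space
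\cite{Steenrod}. Quotients by free actions are also used by Elmendorf
\cite{Elmendorf}, to show that certain monads preserve covers of
categories. Our contribution is the observation that these ideas are
enough to prove the theorem of Brown and Street.

\section{Crossed complexes}\label{sec:crs}

A \emph{crossed complex} $C$ consists of the following data, written
additively:
\begin{itemize}
\item a groupoid $C_1$, with object set $C_0$, source and target maps
$s,t$, and vertex groups $C_1(x)$;
\item for $n\geq2$, a disjoint union $C_n$ of groups $C_n(x)$,
$x\in C_0$, abelian for $n\geq3$, with a right action of $C_1$ in
which $a\colon x\to y$ gives an isomorphism $C_n(x)\to C_n(y)$,
$c\mapsto c^a$;
\item homomorphisms $\delta\colon C_n(x)\to C_{n-1}(x)$ for $n\geq2$.
\end{itemize}
One requires that $\delta\delta=0$; that $\delta$ commute with the
actions, where $C_1$ acts on its vertex groups by conjugation; and
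that $\delta d$, for $d\in C_2(x)$, act as conjugation by $d$ on
$C_2(x)$ and trivially on $C_n(x)$ for $n\geq3$. We put $tc=x$ for
$c\in C_n(x)$, and $tx=x$, so that every element has a target.

In the category $\Crs$ of crossed complexes, limits are formed
dimension by dimension, coproducts are disjoint unions, and a morphism
bijective in every dimension is an isomorphism. A crossed complex is
\emph{connected} if its groupoid $C_1$ is, and every crossed complex
is the coproduct of its connected components. The fundamental groupoid
is $\pi_1C=C_1/\delta C_2$. The terminal crossed complex $\one$ has
one element in each dimension.

\begin{thm}[Brown and Higgins \cite{BH87}; see also
{\cite[Section 9.3]{BHS}}]\label{thm:BH}
The tensor product makes $\Crs$ a symmetric monoidal closed category
with unit $\one$.
\end{thm}

Thus $-\otimes B$ has a right adjoint $\CRS(B,-)$, and so preserves
colimits. Also the unique morphism $B\to\one$ gives a \emph{projection}
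\[
   A\otimes B\longrightarrow A\otimes\one\cong A ,
\]
natural in $A$.

\section{Covering morphisms of crossed complexes}\label{sec:cov}

\begin{Def}
A morphism $p\colon D\to C$ of crossed complexes is a \emph{covering
morphism}, or \emph{covering}, if for all $y\in D_0$ and $n\geq1$ it
maps the elements of $D_n$ with target $y$ bijectively to the elements
of $C_n$ with target $py$.
\end{Def}

This is the definition used in \cite{BS}. It imposes no condition of
surjectivity, connectedness or finiteness. In terms of fibres, it says
that
\begin{equation}\label{eq:fibres}
  t\colon p^{-1}(c)\longrightarrow p^{-1}(tc)
  \quad\text{is a bijection for every element $c$ of $C$.}
\end{equation}
In dimension $1$, taking inverses gives the same statement with $s$ in
place of $t$. Hence if $C$ is connected, all the fibres of $p$, in all
dimensions, have the same cardinality.

It is immediate from the definition that composites and coproducts of
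coverings are coverings, and that $\emptyset\to C$ is a covering.

\section{Free actions and orbit crossed complexes}\label{sec:orbit}

Let a group $G$ act by automorphisms on a crossed complex $P$. The
\emph{orbit crossed complex} $P/G$ is the colimit of the action: the
\emph{orbit morphism} $P\to P/G$ is universal among morphisms from $P$
which are constant on orbits. For a subgroup $H$ of $G$ there is a
unique morphism $P/H\to P/G$ commuting with the orbit morphisms, and
we call it \emph{canonical}. The action is \emph{free} if it is free
on the set $P_0$.

\begin{prop}\label{prop:orbit}
Let $G$ act freely on $P$. Then $(P/G)_n$ is the set of orbits of $G$
on $P_n$, and for every subgroup $H$ the canonical morphism
$P/H\to P/G$ is a covering.
\end{prop}

\begin{proof}
Freeness has the following consequence.
\begin{itemize}
\item[$(*)$] If $c\in P_n$ and $x$ is in the orbit of $tc$, then
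exactly one member of the orbit of $c$ has target $x$. For $n=1$ the
same holds for sources.
\end{itemize}
The unary operations, namely $s$, $t$, $\delta$, identities and
inverses, pass to orbits. Each binary operation, sum or action, is
defined when the target of its first argument matches a specified end
of its second. Suppose two orbits satisfy this condition. By $(*)$,
each representative of the first is matched by exactly one
representative of the second. Translating the first by $g\in G$
translates the second, and hence the result of the operation, by $g$.
So the binary operations pass to orbits too.

In every axiom the variables can be listed so that each after the
first is constrained only by one matching condition with its
predecessor. (The longest lists are those in $(a+b)+c$, $(c+d)^a$ and
$(c^a)^b$.) Choosing representatives in that order by $(*)$, we see
that every instance of an axiom for orbits is the image of an instance
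in $P$. So the orbits form a crossed complex. A morphism from $P$
which is constant on orbits factors uniquely through the orbit sets,
and the factor is a morphism because the operations are computed on
representatives. This proves the first assertion.

Now let $x\in P_0$. By $(*)$, the elements of $P_n$ with target $x$
map bijectively to those of $(P/G)_n$ with target $Gx$. Since $H$ also
acts freely, they map bijectively to those of $(P/H)_n$ with target
$Hx$. The canonical morphism commutes with these bijections, so it is
a covering.
\end{proof}

There is a converse.

\begin{prop}\label{prop:frames}
Let $p\colon D\to C$ be a covering, with $C$ connected and $D$
nonempty. Then $p$ is isomorphic to the canonical morphism
$P/H\to P/G$ for some free action of a group $G$ on a crossed complex
$P$ and some subgroup $H$.
\end{prop}

\begin{proof}
Choose a set $S$ in bijection with the fibres of $p$, and an element
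$i\in S$. Let $G$ be the group of all permutations of $S$, and $H$ the
stabiliser of $i$. A \emph{frame} over an element $c$ of $C$ is a
bijection $f\colon S\to p^{-1}(c)$.

The functions $f\colon S\to D_n$ with $pf$ constant form a crossed
complex under pointwise operations, the pullback of $D^S\to C^S$ along
the diagonal of $C$. By \eqref{eq:fibres}, such an $f$ is a frame if
and only if $tf$ is, and in dimension $1$ if and only if $sf$ is. So
the frames make up a union of components of this crossed complex. Call
it $P$.

The group $G$ acts on $P$ by $g\cdot f=fg^{-1}$. Over each element of
$C$ there is a frame, and $G$ permutes the frames over that element
simply transitively. So the action is free, and $P\to C$ is surjective
with the $G$-orbits as its fibres. Likewise evaluation,
$f\mapsto f(i)$, is a surjective morphism $P\to D$ over $C$ with the
$H$-orbits as its fibres. By Proposition \ref{prop:orbit}, the induced
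morphisms $P/G\to C$ and $P/H\to D$ are bijective in each dimension,
and so are isomorphisms.
\end{proof}

We add a consequence which will be needed only for the application to
resolutions. It was proved in \cite{BRS} using Howie's theorem.

Write $C^n$ for the $n$-skeleton of $C$, which agrees with $C$ up to
dimension $n$ and is trivial above. For $n\geq1$ let $\bD^n$ represent
the functor $C\mapsto C_n$, and let $\bS^{n-1}$ be its
$(n-1)$-skeleton. For $X\subseteq C_n$ let $C^{n-1}[X]$ be the pushout
of
\[
  C^{n-1}\longleftarrow\coprod_X\bS^{n-1}\longrightarrow\coprod_X\bD^n .
\]
There is a natural morphism $C^{n-1}[X]\to C^n$, bijective on objects.
The crossed complex $C$ is \emph{free} if for each $n\geq1$ this is an
isomorphism for some $X$.

\begin{cor}\label{cor:free}
If $D\to C$ is a covering and $C$ is free, then $D$ is free.
\end{cor}

\begin{proof}
Working over one component at a time, we may take the covering to be
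$P/H\to P/G$ as above. Suppose $C^n=C^{n-1}[X]$, and put
$Q=P^{n-1}[Y]$, where $Y\subseteq P_n$ is the preimage of $X$. Then
$G$ acts on $Q$, freely since $Q_0=P_0$. As colimits commute,
$Q/G=C^{n-1}[X]=C^n$. By Proposition \ref{prop:orbit} for the trivial
subgroup, $Q\to P^n$ is therefore a morphism between coverings of
$C^n$. It is bijective on objects, so by \eqref{eq:fibres} it is an
isomorphism. Dividing by $H$ gives $D^n=D^{n-1}[Y/H]$.
\end{proof}

\section{Coverings of cubical omega-groupoids}\label{sec:cubical}

This section is not used in the proof for crossed complexes.

By an \emph{$\omega$-groupoid} we mean a cubical $\omega$-groupoid
with connections. Brown and Higgins \cite{BH81} give an equivalence
$\gamma$ from the category of these to $\Crs$. It has
$(\gamma K)_0=K_0$, and the elements of $(\gamma K)_n$ with target $y$
are the $n$-cubes whose faces other than $\partial_1^-$ are all totally
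degenerate at $y$. The tensor products of \cite{BH87} in the two
categories correspond under $\gamma$.

A morphism $p$ of $\omega$-groupoids is a \emph{covering} if $\gamma p$
is. Brown and Street express this in cubical terms in
\cite[Theorem 4.1]{BS}, and their description also follows from free
actions. A \emph{box} in $K$ is a cubical map to $K$ from the union of
all faces but one of the standard $n$-cube, $n\geq1$. A \emph{filler}
is an extension to the whole cube.

\begin{prop}\label{prop:cubical}
A morphism $p\colon K\to L$ of $\omega$-groupoids is a covering if and
only if, for each box $b$ in $K$, it maps the fillers of $b$
bijectively to those of $pb$.
\end{prop}

\begin{proof}
For constant boxes omitting $\partial_1^-$, the condition says exactly
that $\gamma p$ is a covering.

Conversely let $p$ be a covering. We may assume $L$ connected and $K$
nonempty. Transporting Proposition \ref{prop:frames} along the
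equivalence, we write $p$ as $P/H\to P/G$, where $G$ acts on the
$\omega$-groupoid $P$ freely on vertices, and hence freely in every
dimension. The orbits form an $\omega$-groupoid by the argument of
Proposition \ref{prop:orbit}, with matching faces in place of matching
ends. The one law needing a further word is the interchange law, whose
variables form a $2\times2$ array with four matching conditions.
Choose representatives satisfying three of them. The two faces in the
fourth then lie in one orbit and agree on the codimension $2$ face at
the centre of the array, so they are equal by freeness.

Thus $P/G$ and $P/H$ consist of orbits. Statement $(*)$ holds with any
fixed corner of a cube in place of the target, so a cube of $L$ has
exactly one lift with a prescribed lift of that corner. It follows
that two lifts of a map from a connected cubical set agree if they
agree at one vertex. Given a filler of $pb$, take its unique lift
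agreeing with $b$ at a chosen vertex. The domain of $b$ is connected,
so this lift fills $b$, and it is the only lift which does.
\end{proof}

\section{Tensor products of coverings}\label{sec:tensor}

We can now prove the theorem of Brown and Street.

\begin{thm}\label{thm:main}
If $p$ and $q$ are covering morphisms of crossed complexes, then so is
$p\otimes q$.
\end{thm}

\begin{proof}
Since $p\otimes q=(p\otimes1)(1\otimes q)$ and $\otimes$ is symmetric,
it is enough to treat $p\otimes1_B$ for a covering $p\colon D\to C$
and an arbitrary crossed complex $B$. Now $p$ is the coproduct of its
restrictions over the components of $C$, and $-\otimes B$ preserves
coproducts, so we may assume $C$ connected. If $D$ is empty then so is
$D\otimes B$, and there is nothing to prove. Otherwise, by Proposition
\ref{prop:frames}, we may take $p$ to be the canonical morphism
$P/H\to P/G$ of a free action.

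Let $g\in G$ act on $P\otimes B$ as $g\otimes1_B$. The projection
$P\otimes B\to P$ is equivariant, so an element fixing an object of
$P\otimes B$ fixes an object of $P$. Hence this action is free. Since
$-\otimes B$ preserves colimits, it takes orbit morphisms to orbit
morphisms, and so $p\otimes1_B$ is the canonical morphism
\[
   (P\otimes B)/H\longrightarrow(P\otimes B)/G .
\]
By Proposition \ref{prop:orbit}, this is a covering.
\end{proof}

\begin{rem}
The obstacle pointed out in \cite[Remark 6.2]{BS} is that the elements
of a tensor product are hard to describe. It does not arise here,
because freeness of an action is tested on objects alone. The same
proof shows that coverings are preserved by any colimit-preserving
functor $T\colon\Crs\to\Crs$ which admits a natural map of sets
$(TA)_0\to A_0$.
\end{rem}

\begin{cor}
If $p$ and $q$ are covering morphisms of $\omega$-groupoids, in either
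of the equivalent senses of Proposition \ref{prop:cubical}, then so is
$p\otimes q$.
\end{cor}

\begin{proof}
The morphism $\gamma(p\otimes q)$ is isomorphic to
$\gamma p\otimes\gamma q$.
\end{proof}

The more specific form of the theorem in \cite[Theorem 6.3]{BS} names
the covering by a subgroup. Its statement presupposes two standard
facts, which we have not needed so far. First, the projections induce
an isomorphism of groupoids
\begin{equation}\label{eq:pi1}
   \pi_1(A\otimes B)\cong\pi_1A\times\pi_1B .
\end{equation}
Indeed, by the presentation of $A\otimes B$ in \cite{BH87}, a morphism
from it to a groupoid is just a functor of two variables on $\pi_1A$
and $\pi_1B$. Second, let $C$ be connected and $x\in C_0$. Each
subgroup $M$ of $\pi_1(C,x)$ is $p_*\pi_1(D,z)$ for some covering
$p\colon D\to C$ with $D$ connected and $pz=x$, and this covering is
unique up to isomorphism over $C$ \cite{BRS}. It is said to be
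\emph{determined by} $M$, and is \emph{universal} when $M$ is trivial.

\begin{cor}\label{cor:subgroup}
Let $A,B$ be connected crossed complexes, or connected
$\omega$-groupoids. Let $p\colon\wt A\to A$ and $q\colon\wt B\to B$ be
the coverings determined by subgroups $M$ of $\pi_1(A,x)$ and $N$ of
$\pi_1(B,y)$. Then $p\otimes q$ is isomorphic over $A\otimes B$ to the
covering determined by $M\times N$. In particular $p\otimes1_B$ is the
covering determined by $M\times\pi_1(B,y)$.
\end{cor}

\begin{proof}
We know that $p\otimes q$ is a covering, and \eqref{eq:pi1} identifies
$\pi_1(p\otimes q)$ with $\pi_1p\times\pi_1q$. So $\wt A\otimes\wt B$
is connected, and its fundamental group at the pair of base points has
image $M\times N$.
\end{proof}

Finally we deduce the result of Tonks, following the route of
\cite[Corollary 6.5]{BS}. For $n\geq2$ let $H_n(C,x)$ be the homology
of $\delta$ at $C_n(x)$, and call $C$ \emph{aspherical} if all these
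groups vanish. A \emph{free crossed resolution} of a group or groupoid
$\Gamma$ is a free aspherical crossed complex $F$ with an isomorphism
$\pi_1F\cong\Gamma$. We quote two results on free crossed complexes.
They are closed under tensor product \cite[Corollary 5.2]{BH91}. A
morphism between them is a homotopy equivalence if it induces a
bijection on components and isomorphisms on all fundamental groups and
all $H_n$ \cite[Theorem 3.2]{BG}.

\begin{cor}
The tensor product of free aspherical crossed complexes $F,F'$ is free
and aspherical. Hence if they are free crossed resolutions of groups
or groupoids $\Gamma,\Gamma'$, then $F\otimes F'$ is one of
$\Gamma\times\Gamma'$.
\end{cor}

\begin{proof}
In view of \eqref{eq:pi1} and the first quoted result, only
asphericity remains, and we may assume $F,F'$ connected. A covering
$D\to C$ is injective on each $D_1(y)$ and bijective on each $D_n(y)$,
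$n\geq2$, so it induces isomorphisms on $H_n$. The universal covers
$\wt F,\wt F'$ are therefore aspherical as well as simply connected.
They are free by Corollary \ref{cor:free}, and so each is homotopy
equivalent to $\one$.

A homotopy is a morphism $\bD^1\otimes A\to A'$, so tensoring on the
right preserves homotopy equivalences. Hence
$\wt F\otimes\wt F'\simeq\one\otimes\wt F'\simeq\one$, and
$\wt F\otimes\wt F'$ is aspherical. By Corollary \ref{cor:subgroup} it
is the universal cover of $F\otimes F'$, which is therefore aspherical
too.
\end{proof}

\end{document}
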